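\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Growth of Lie algebras generated by generic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the growth of the Lie algebra and of the associative algebra generated by $m\geq 2$ generic vector fields in dimension $k\geq 2$. The fields may be arbitrary, divergence free, Hamiltonian or contact. In every case the logarithm of the dimension of the $n$-th component is $\kappa n^{k/(k+1)}+O(n^{(k-1)/(k+1)})$ with an explicit constant $\kappa$. This solves in all dimensions the growth problem which Kirillov, Kontsevich and Molev solved for the line.
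\end{abstract}

\section{Introduction}

Vector fields on a $k$-dimensional manifold satisfy nontrivial Lie identities \cite{B}. Hence the Lie algebra generated by $m$ generic fields is not free. It is the relatively free algebra of rank $m$ in the variety defined by the Cartan type Lie algebra $W_k$. Fields preserving a volume form, a symplectic form or a contact structure lead in the same way to the varieties of $S_k$, $H_k$ and $K_k$. A basic problem is to find how fast these algebras grow.

For the line the problem was solved by Kirillov, Kontsevich and Molev \cite{KK}, \cite{KKM}, \cite{Mo}. Two generic fields generate an algebra of intermediate growth, whose $n$-th component has dimension $\exp((\pi\sqrt{2/3}+o(1))\sqrt n)$. See \cite{DMS} for recent work on the line. In higher dimension there are estimates for the multilinear components, due to Razmyslov \cite{Ra} and, for $W_2$, to Mishchenko \cite{Mi}. They do not determine the growth for a fixed number of generators. Counting differential monomials easily gives an upper bound $\exp(Cn^{k/(k+1)})$, but we know of no earlier determination of the logarithmic asymptotics for any $k\geq2$.

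In this paper we find these asymptotics for all four series and any number of generators. We use the idea by which Futorny and Tantubay \cite{FT} prove the irreducibility of Shen-Larsson modules over the Hamiltonian Lie algebra (see also \cite{LZ}). A product of generators acts on such a module by a polynomial in the lattice parameters. The Vandermonde determinant isolates its leading coefficients, and these act on the fibre alone. We apply this to products of arbitrarily many fields, and thereby convert commutative monomials into linearly independent Lie polynomials.

Let $L$ be one of $W_k$, $S_k$, $H_k$, $K_k$, where $k$ is the number of coordinates, and put $\rho=k,\ k-1,\ 1,\ 1$ respectively. Denote by $a_n$ (respectively $b_n$) the dimension of the $n$-th component of the Lie algebra (respectively the algebra of differential operators) generated by $m$ generic fields from $L$. Let $\nu_1\leq\dots\leq\nu_k$ be the $k$ smallest degrees in a homogeneous basis of the free Lie algebra of rank $m$. For $m\geq k$ they all equal $1$, and for $m=2$ they are the first $k$ terms of $1,1,2,3,3,4,4,4,\dots$. We prove the following.

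\medskip

{\bf Main Theorem.} Let $k\geq2$ and $m\geq2$. Then both $\log a_n$ and $\log b_n$ are equal to
\[
\kappa\, n^{\frac{k}{k+1}}+O\bigl(n^{\frac{k-1}{k+1}}\bigr),\qquad
\kappa=\frac{k+1}{k}\left(\frac{k\,(m-1)\,\rho\,\zeta(k+1)}{\nu_1\nu_2\cdots\nu_k}\right)^{\frac1{k+1}},
\]
where $\zeta$ is the Riemann zeta function.

\medskip

For two generic fields on the plane $\kappa=\frac32(4\zeta(3))^{1/3}$. For two generic Hamiltonian fields on the plane $\kappa=\frac32(2\zeta(3))^{1/3}$, which is the growth constant of plane partitions. The theorem also gives the sharp universal bound for the growth of an $m$-generated Lie algebra of smooth vector fields (Proposition \ref{smooth}).

\section{Generic vector fields}

Let $\OO=\C[[t_1,\dots,t_k]]$, with maximal ideal $\m$, and let $W=W_k=\operatorname{Der}\OO$. Let $V$ be the span of $\partial_1,\dots,\partial_k$, so that $Y(0)\in V$ for $Y\in W$. We identify $V^*$ with the space of linear forms in the $t_i$. Throughout,
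\[
\beta=\frac{k}{k+1},\qquad A=\frac{(m-1)\rho}{\nu_1\cdots\nu_k},\qquad \nu=\nu_k .
\]
The error term in the Main Theorem is then $O(n^{2\beta-1})$. Constants denoted by $C$, $C'$ and implied constants depend only on $L$ and $m$.

\subsection{Lie algebras of Cartan type.}
The algebra $S_k$ consists of the fields of divergence zero. The algebra $H_k$, $k=2p$, consists of the fields
\[
\hh_f=\sum_{i=1}^p(\partial_if\,\partial_{p+i}-\partial_{p+i}f\,\partial_i),\qquad f\in\OO.
\]
The algebra $K_k$, $k=2p+1$, consists of the fields
\[
\kk_f=(2f-Ef)\partial_k+(\partial_kf)E+\hh_f,\qquad f\in\OO,\quad E=\sum_{i=1}^{2p}t_i\partial_i .
\]
For the contact form $\theta=dt_k+\sum_{i}(t_idt_{p+i}-t_{p+i}dt_i)$ we have $\theta(\kk_f)=2f$.

We use the standard grading $L=\prod_{j\geq-d}L_j$. Here $\deg t_i=1$ and $d=1$, except in type $K$, where $\deg t_k=2$ and $d=2$. In all types $\partial_k\in L_{-d}$, the map $L\to V$, $Y\mapsto Y(0)$, is onto with kernel $L_{\geq0}$, and
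\begin{equation}\label{order}
L_{\geq 2j}\subseteq\m^{j+1}W,\qquad \dim L/L_{\geq j}=O(j^k).
\end{equation}
We need some standard properties of $L$.

\begin{lemma}\label{cartan}
\begin{enumerate}
\item[(i)] If $0\neq\partial\in L_{-d}$, then $[\partial,L_{j+d}]=L_j$ for all $j$.
\item[(ii)] There is $h\in L_0$ which is diagonalizable on every $L_j$ and satisfies $[h,\partial_k]=-\partial_k$.
\item[(iii)] $L_j=[L_1,L_{j-1}]+[L_2,L_{j-2}]$ for all large $j$.
\item[(iv)] Every element of $V^*$ is the linear part of $Y(t_1)$ for some $Y\in L_{\geq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a linear change of coordinates preserving $L$, and rescaling, $\partial=\partial_k$. Integrate the coefficients, or the function $f$, with respect to $t_k$. In type $S$ the divergence of the result does not involve $t_k$, and it is removed by adding a field $g\partial_1$ with $g$ independent of $t_k$.

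(ii) In types $W,S,H,K$ take $t_k\partial_k$, $t_k\partial_k-t_1\partial_1$, $t_k\partial_k-t_p\partial_p$, $t_k\partial_k+\frac12E$ respectively.

(iii) In types $S$ and $H$ the $L_0$-module $L_j$ is irreducible and $[L_1,L_{j-1}]\neq0$. In type $W$, the space $L_j$ is spanned by divergence free fields and multiples of the Euler field $E'$, and $[fE',gE']=(\deg g-\deg f)fgE'$. In type $K$, functions independent of $t_k$ bracket as in type $H$. Moreover $[\kk_{t_k^2},\kk_{t_k^lg}]=2(l+e-2)\kk_{t_k^{l+1}g}$ for a form $g$ of degree $e$ in $t_1,\dots,t_{2p}$.

(iv) Linear fields give all the $t_i$, except $t_k$ in type $K$. There we use $\kk_{t_kt_{p+1}}(t_1)=t_1t_{p+1}-t_k$.
\end{proof}

\subsection{Exponential fields.}
The fields $e^rv$, with $v\in V$ and $r$ in a lattice of $V^*$, span the Shen-Larsson module with fibre $V$ over the vector fields on a torus. We need the following families of such fields, and their contact analogue. For $r\in V^*$ put
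\[
V_r=V\ \text{(type $W$)},\qquad V_r=\ker r\ \text{(type $S$)},\qquad V_r=\C\hh_r\ \text{(types $H$, $K$)}.
\]
Every vector of $V_r$ has the form $v(0)$, where $v,v'\in W$ are such that
\begin{equation}\label{expo}
e^{Nr}(Nv+v')\in L\qquad\text{for all }N\in\Z .
\end{equation}
Indeed, in types $W,S,H$ we take $v$ constant and $v'=0$, and in type $K$ we take a multiple of $\kk_{e^{Nr}}$. Note that $V_{t_1}\neq0$. When $r$ runs over a Zariski dense subset of $V^*$, the spaces $V_r$ span $V$, except in type $K$, where they span $V'=\langle\partial_1,\dots,\partial_{2p}\rangle$.

Let $P\in U(L)$ be written as a linear combination of products of at most $q$ elements of $L$. Keep only the products of exactly $q$ factors, and replace each factor $Y$ by $Y(0)$. This gives an element $\sigma\in S^q(V)$, which we view as a polynomial on $V^*$. We write $\ad P$ for the action of $P$ on the adjoint module. The next lemma is our version of the argument of \cite[Section 3]{FT}.

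\begin{lemma}\label{key}
Let $M\subseteq V$ be a subspace such that $((\ad P)Y)(0)\in M$ for all $Y\in L$. Then $\sigma(r)V_r\subseteq M$ for all $r\in V^*$.
\end{lemma}

\begin{proof}
For $Z,v\in W$ we have $[Z,e^{Nr}v]=e^{Nr}(NZ(r)v+[Z,v])$. Take for $Y$ the field \eqref{expo}. By iteration, $((\ad P)Y)(0)$ is a polynomial in $N$, and its coefficient of $N^{q+1}$ is $\sigma(r)v(0)$. Its values at all integers lie in $M$. By the Vandermonde determinant (cf.\ \cite[Lemma 3.2]{FT}), so do its coefficients.
\end{proof}

\subsection{Identities.}
Let $\F$ be the free Lie algebra on $x_1,\dots,x_m$ and $U=U(\F)$ the free associative algebra, both graded by length. A tuple $X=(X_1,\dots,X_m)\in L^m$ assigns a field $w(X)\in L$ to each $w\in\F$, and an operator $P(X)$ on $\OO$ to each $P\in U$. We call $w$ or $P$ an \emph{identity} if this value is zero for all $X$. By definition, $a_n$ and $b_n$ are the dimensions of $\F_n$ and $U_n$ modulo identities. Clearly $a_n\leq b_n$.

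A \emph{polynomial function} on $L^m$ is a polynomial in finitely many coordinates of the graded components of the $X_a$. A property holds for \emph{generic} $X$ if it holds wherever some nonzero polynomial function does not vanish. Finitely many such properties can be satisfied simultaneously. For $X,Y\in L^m$ and $w\in\F$ we put
\[
\delta_Y(w)=\frac{d}{d\epsilon}w(X+\epsilon Y)\Big|_{\epsilon=0}.
\]

\begin{lemma}\label{origin}
\begin{enumerate}
\item[(i)] If $P\in U$ and $(P(X)f)(0)=0$ for all $X\in L^m$ and $f\in\OO$, then $P$ is an identity.
\item[(ii)] $a_n\leq a_{n+1}$ for $n\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J\subseteq\m$ be the span of all $P(X)f$. For $Z\in L$, the operator $[Z,P(X)]$ is the coefficient of $\epsilon$ in $P(X+\epsilon[Z,X])$. Hence $ZJ\subseteq J$. The order of a nonzero element of $\m$ can be lowered by one by a suitable $Z\in L$, so $J=0$.

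(ii) Suppose that $w\in\F_n$ is not an identity. We show that $[x_1,w]$ is not one either. By (i), the function $\phi(X)=\lambda(w(X)(0))$ is nonzero for some $\lambda\in V^*$. It vanishes when $X_2=\dots=X_m=0$. So there is a largest $j$ such that $\phi$ depends on the $L_j$-component of some $X_a$ with $a\geq2$. We have
\[
\lambda([X_1,w(X)](0))=d\phi_X(0,[X_1,X_2],\dots,[X_1,X_m]).
\]
Add $Z\in L_{j+d}$ to $X_a$. This does not change $d\phi_X$. The right hand side changes by the value of $d\phi_X$ on $[\partial,Z]$ placed in position $a$, where $\partial$ is the $L_{-d}$-component of $X_1$. By Lemma \ref{cartan}(i) this value is nonzero for suitable $X$ and $Z$.
\end{proof}

The lower bound is our first result. It is proved in the next section.

\begin{theorem}\label{lower}
We have $\log a_n\geq\kappa n^\beta-O(n^{2\beta-1})$.
\end{theorem}

\section{Proof of Theorem \ref{lower}}

We begin with a standard estimate for partitions (cf.\ \cite{Me}), which we prove by the probabilistic method of \cite{Fr}.

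\begin{lemma}\label{count}
Consider commuting variables with positive integer weights, and let $R(j)$ be the number of variables of weight at most $j$.
\begin{enumerate}
\item[(i)] If $R(j)\leq Aj^k/k!+Cj^{k-1}$ for all $j\geq1$, then there are at most $\exp(\kappa n^\beta+O(n^{2\beta-1}))$ monomials of weight at most $n$.
\item[(ii)] If $R(j)\geq Aj^k/k!-Cj^{k-1}$ for all $j\geq1$, then there are at least $\exp(\kappa n^\beta-O(n^{2\beta-1}))$ monomials which have weight at most $n+O(n^\beta)$ and $O(n^\beta)$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may add variables and lower the weights, and in (ii) we may raise the weights. So we may assume that the $i$-th weight is a real number $\omega_i=(k!\,i/A)^{1/k}+O(1)$ with $\omega_i\geq1$. Then $R(x)=Ax^k/k!+O(x^{k-1})$ for $x>0$, and $R(x)=0$ for $x<1$. Since $k\geq2$,
\[
G(\tau):=-\sum_i\log(1-e^{-\tau\omega_i})=\int_0^\infty\frac{\tau R(x)\,dx}{e^{\tau x}-1}=A\zeta(k+1)\tau^{-k}+O(\tau^{1-k})
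\]
as $\tau\to0$. Take $\tau=(kA\zeta(k+1)/n)^{1/(k+1)}$. Then $n\tau+G(\tau)=\kappa n^\beta+O(n^{2\beta-1})$. The number of monomials of weight at most $n$ is at most $e^{n\tau+G(\tau)}$, which proves (i).

For (ii), give a monomial of weight $\omega$ the probability $e^{-\tau\omega-G(\tau)}$. The exponents of the variables are then independent and geometrically distributed. Integration by parts, as above, gives
\begin{gather*}
\sum_i\frac{\omega_i}{e^{\tau\omega_i}-1}=n+O(\tau^{-k}),\qquad
\sum_i\frac{\omega_i^2e^{\tau\omega_i}}{(e^{\tau\omega_i}-1)^2}=O(\tau^{-k-2}),\\
\sum_i\frac1{e^{\tau\omega_i}-1}=O(\tau^{-k}).
\end{gather*}
These are the mean and the variance of the weight, and the mean number of factors. We have $\tau^{-k/2-1}=O(\tau^{-k})=O(n^\beta)$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ the weight is $n+O(n^\beta)$ and there are $O(n^\beta)$ factors. Each such monomial has probability $\exp(-\kappa n^\beta+O(n^{2\beta-1}))$, and (ii) follows.
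\end{proof}

For $X\in L^m$ define $\ev_j:\F_{\leq j}\to V$ by $w\mapsto w(X)(0)$. We call $X$ \emph{regular} if the $L_{-d}$-component of $X_1$ is nonzero and every $\ev_j$ has rank $\min(k,\dim\F_{\leq j})$. It suffices to check this for $j\leq\nu$. In type $W$ the next lemma is known from the theory of distributions \cite{VG}.

\begin{lemma}\label{regular}
A generic tuple is regular.
\end{lemma}

\begin{proof}
By induction on $j$ we may assume that $\ev_{j-1}$ is generically injective, since otherwise it is generically onto and we are done. Choose $X$ such that $\ev_{j-1}$ is injective, the image $M$ of $\ev_j$ has the largest possible dimension, and $X_1$ has a nonzero $L_{-d}$-component. Suppose that $0\neq w\in\ker\ev_j$. We must show that $M=V$.

By maximality of the rank, $\delta_Y(w)(0)\in M$ for all $Y\in L^m$. Write $w=\sum_aP_ax_a$ with $P_a\in U_{\leq j-1}$. Induction on the length of a Lie monomial gives
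\[
\delta_Y(w)=\sum_a(\ad P_a(X))Y_a,
\]
where $P_a(X)$ is now taken in $U(L)$. Choose $a$ with $P_a\neq0$. The leading Poincar\'e-Birkhoff-Witt term of $P_a$ is a nonzero element of some $S^q(\F_{\leq j-1})$. Its image $\sigma\in S^q(V)$ is nonzero because $\ev_{j-1}$ is injective. By Lemma \ref{key}, $V_r\subseteq M$ whenever $\sigma(r)\neq0$. Thus $M=V$ in types $W,S,H$. In type $K$, the space $M$ contains $V'$ and $X_1(0)\notin V'$, so again $M=V$.
\end{proof}

To a regular $X$ we now attach the privileged coordinates of sub-Riemannian geometry (cf.\ \cite{Be}). Choose $u_i\in\F_{\nu_i}$ such that $u_1(X)(0),\dots,u_k(X)(0)$ is a basis of $V$. Put $u^\alpha=u_1^{\alpha_1}\cdots u_k^{\alpha_k}$ and $\|\alpha\|=\sum\nu_i\alpha_i$. The space $\F_{\leq j}$ is the direct sum of $\ker\ev_j$ and the span of the $u_i$ with $\nu_i\leq j$. Hence the Poincar\'e-Birkhoff-Witt theorem gives
\begin{equation}\label{pbw}
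U_{\leq j}\subseteq\langle u^\alpha:\|\alpha\|\leq j\rangle+(\ker\ev_j)\,U .
\end{equation}
By the Leibniz rule the map
\[
\Psi_X:\OO\to\C[[z_1,\dots,z_k]],\qquad f\mapsto\sum_\alpha(u^\alpha(X)f)(0)\,\frac{z^\alpha}{\alpha!},
\]
is a homomorphism of algebras. It is bijective on cotangent spaces, so it is an isomorphism, and we regard the $z_i$ as coordinates. For $j\in\Z$ put
\[
\OO^{(j)}=\{f\in\OO:(P(X)f)(0)=0\ \text{ for all }P\in U_{<j}\},
\]
and let $W^{(j)}=\OO^{(j)}W$ and $L^{(j)}=L\cap W^{(j)}$. By \eqref{pbw}, $\OO^{(j)}$ consists of the series in the monomials $z^\alpha$ with $\|\alpha\|\geq j$. In particular $\OO^{(i)}\OO^{(j)}\subseteq\OO^{(i+j)}$ and $\m^j\subseteq\OO^{(j)}$, and
\[
\mu(j):=\dim\OO/\OO^{(j)}=\frac{j^k}{k!\,\nu_1\cdots\nu_k}+O(j^{k-1})
\]
does not depend on $X$. The definition of $\OO^{(j)}$ and its description in coordinates give
\begin{equation}\label{shift}
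X_a\OO^{(i)}\subseteq\OO^{(i-1)},\qquad W^{(j)}\OO^{(i)}\subseteq\OO^{(i+j-\nu)},\qquad [X_a,W^{(j+1)}]\subseteq W^{(j)} .
\end{equation}

\begin{lemma}\label{dim}
We have $(m-1)\dim L/L^{(j)}=Aj^k/k!+O(j^{k-1})$, uniformly in the regular tuple $X$.
\end{lemma}

\begin{proof}
We show that $\dim L/L^{(j)}=\rho\mu(j)+O(j^{k-1})$. This is clear in type $W$.

In types $H$ and $K$, the fields $\hh_f$ and $\kk_f$ lie in $W^{(j)}$ if $f\in\OO^{(j+\nu)}$. Conversely, if $\hh_f\in W^{(j)}$, then all $\partial f/\partial z_i$ lie in $\OO^{(j)}$, so $f\in\C+\OO^{(j)}$. If $\kk_f\in W^{(j)}$, then $2f=\theta(\kk_f)\in\OO^{(j)}$. Thus $\mu(j)-1\leq\dim L/L^{(j)}\leq\mu(j+\nu)$.

In type $S$ we have $\dim L/L^{(j)}=k\mu(j)-\dim(\OO/\dv W^{(j)})$, so it suffices to check that $\OO^{(j)}\subseteq\dv W^{(j)}\subseteq\OO^{(j-\nu)}$. The second inclusion follows from \eqref{shift}. For the first, write the volume form as $J\,dz_1\cdots dz_k$. Then $f\in\OO^{(j)}$ is the divergence of $J^{-1}(\int_0^{z_1}Jf\,dz_1)\,\partial/\partial z_1\in W^{(j)}$.
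\end{proof}

The next lemma is a truncated infinitesimal form of the uniqueness theorem for transitive realizations \cite{GS}.

\begin{lemma}\label{rigid}
Let $X$ be regular and $Y\in L^m$. Suppose that $\delta_Y(w)(0)=0$ for all $w\in\F_{\leq j}$. Then there is $Z\in W$ such that $Y_a+[X_a,Z]\in W^{(j)}$ for all $a$.
\end{lemma}

\begin{proof}
Extend scalars to $\C[\epsilon]/(\epsilon^2)$ and put $X^\epsilon=X+\epsilon Y$. Define $\Psi_{X^\epsilon}$ using the same $u_i$. It is an algebra isomorphism congruent to $\Psi_X$ modulo $\epsilon$. Hence $\varphi=\Psi_{X^\epsilon}^{-1}\Psi_X$ equals $1+\epsilon Z$ for some $Z\in W$. The equality
\[
(P(X^\epsilon)\varphi f)(0)=(P(X)f)(0),\qquad f\in\OO,
\]
holds for $P=u^\alpha$ by construction. For $P\in(\ker\ev_j)U$ both sides vanish by the hypothesis. By \eqref{pbw} it holds for all $P\in U_{\leq j}$.

Now let $P\in U_{<j}$. Apply the equality to the pairs $(Px_a,f)$ and $(P,X_af)$ and subtract. Since $X_a^\epsilon\varphi-\varphi X_a=\epsilon(Y_a+[X_a,Z])$, we get $(P(X)(Y_a+[X_a,Z])f)(0)=0$. So $Y_a+[X_a,Z]$ maps $\OO$ into $\OO^{(j)}$, that is, it lies in $W^{(j)}$.
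\end{proof}

We now prove the theorem in three steps.

\medskip

{\bf Claim (1):} For every $q\geq1$ there are $\dim L/L_{\geq q}$ Lie monomials of length at most $Cq$ whose values at a generic $X$ form a basis of $L/L_{\geq q}$.

\medskip

{\bf Proof.} By Lemma \ref{cartan}(iii) there is $s$ such that every $L_j$ is spanned by brackets of at most $\max(j,1)$ homogeneous elements of degree less than $s$. Let $h$ be as in Lemma \ref{cartan}(ii). Choose a basis $B_1,\dots,B_l$ of $\bigoplus_{j<s}L_j$ consisting of homogeneous eigenvectors of $\ad h$.

By Lemma \ref{cartan}(i), for any $N_i\geq0$ there is an eigenvector $Z_i$ with $(\ad\partial_k)^{N_i}Z_i=B_i$. Its eigenvalue exceeds that of $B_i$ by $N_i$. Choose the $N_i$ so that the eigenvalues of $\partial_k,Z_1,\dots,Z_l$ are distinct, and put
\[
X^*=(h,\ \partial_k+Z_1+\dots+Z_l,\ 0,\dots,0).
\]
By the Vandermonde determinant, the Lie algebra generated by $X^*$ contains $\partial_k$ and the $Z_i$, and hence the $B_i$. So the values at $X^*$ of the Lie monomials of length at most $Cq$ span $L/L_{\geq q}$. Select a basis among them. The corresponding determinant is a polynomial function which is nonzero at $X^*$. This proves the claim.

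\medskip

For $w\in\F$ let $\hat w$ be the polynomial function $X\mapsto t_1(w(X)(0))$.

\medskip

{\bf Claim (2):} The transcendence degree of $\{\hat w:w\in\F_{\leq j}\}$ is at least $Aj^k/k!-O(j^{k-1})$.

\medskip

{\bf Proof.} By Lemma \ref{regular} and Claim (1), we can fix a regular $X$ for which the map $\F\to L/L_{\geq2}$ is onto. By Lemma \ref{cartan}(iv) and \eqref{order}, there are $s$ and $y_1,\dots,y_k\in\F_{\leq s}$ such that $y_i(X)(0)=0$ and the linear part of $y_i(X)(t_1)$ is $t_i$. Let
\[
\mathcal T=\{Y\in L^m:\ Y_1=0,\ \ Y_2,\dots,Y_m\in L_{\geq 2s+2}\}.
\]
For $Y\in\mathcal T$ we have $\delta_Y(y_i)\in L_{\geq2}\subseteq\m^2W$. Let $\mathcal K\subseteq\mathcal T$ be the common kernel of the differentials at $X$ of the functions $\hat w$ with $w\in\F_{\leq j+s}$. By the Jacobian criterion, it suffices to show that $\dim\mathcal T/\mathcal K\geq Aj^k/k!-O(j^{k-1})$.

Let $Y\in\mathcal K$ and $w\in\F_{\leq j}$. Then for every $i$
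\[
0=t_1\bigl(\delta_Y([w,y_i])(0)\bigr)=t_1\bigl([\delta_Y(w),y_i(X)](0)\bigr)=t_i\bigl(\delta_Y(w)(0)\bigr).
\]
So Lemma \ref{rigid} applies and gives $Z\in W$ with $Y_a\equiv-[X_a,Z]$ modulo $W^{(j)}$. Since $Y_1=0$, the class of $Z$ lies in the kernel of
\[
\ad X_1:W/W^{(j+1)}\to W/W^{(j)} .
\]
This map is onto, because $X_1(0)\neq0$, so that $X_1$ is a coordinate field in suitable formal coordinates. Its kernel therefore has dimension $k(\mu(j+1)-\mu(j))=O(j^{k-1})$. By \eqref{shift}, the class of $Z$ determines all $Y_a$ modulo $W^{(j)}$. Thus the image of $\mathcal K$ in $(L/L^{(j)})^{m-1}$ has dimension $O(j^{k-1})$. The image of $\mathcal T$ has bounded codimension, and the claim follows from Lemma \ref{dim}.

\medskip

Extending a transcendence basis degree by degree, we obtain homogeneous $w_1,w_2,\ldots\in\F$ such that the $\hat w_i$ are algebraically independent and at least $Aj^k/k!-O(j^{k-1})$ of the $w_i$ have length at most $j$. Let $\mathcal M(l,q)$ be the set of products $w_{i_1}\cdots w_{i_e}\in U$ with $i_1\leq\dots\leq i_e$, $e\leq q$ and total length at most $l$.

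\medskip

{\bf Claim (3):} $|\mathcal M(l,q)|\leq\dim(L/L_{\geq2q})\cdot\sum_{i\leq l+2Cq}a_i$, with $C$ as in Claim (1).

\medskip

{\bf Proof.} Let $y_1,\dots,y_T$ be the monomials given by Claim (1) for $L/L_{\geq2q}$. Let $P$ be a nontrivial linear combination of elements of $\mathcal M(l,q)$. The Lie polynomials $(\ad P)y_i$ have length at most $l+2Cq$. It suffices to show that one of them is not an identity.

Let $e$ be the largest number of factors occurring in $P$. For $X\in L^m$, form $\sigma\in S^e(V)$ from $P(X)\in U(L)$ as in Lemma \ref{key}. As a function of $X$, the value $\sigma(t_1)$ is a nontrivial linear combination of distinct monomials in the $\hat w_i$, so it is nonzero. Choose $X$ such that $\sigma(t_1)\neq0$ and the $y_i(X)$ span $L/L_{\geq2q}$. Since $V_{t_1}\neq0$, Lemma \ref{key} with $M=0$ shows that the linear map
\[
L\to V,\qquad Y\mapsto((\ad P(X))Y)(0),
\]
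is nonzero. Each factor $\ad w_i(X)$ lowers degrees by at most $2$, so this map vanishes on $L_{\geq2q}$. Hence it is nonzero on some $y_i(X)$, which proves the claim.

\medskip

By Lemma \ref{count}(ii), there are $l=n+O(n^\beta)$ and $q=O(n^\beta)$ such that $\log|\mathcal M(l,q)|\geq\kappa n^\beta-O(n^{2\beta-1})$. Claim (3), \eqref{order} and Lemma \ref{origin}(ii) now give
\[
\log a_N\geq\kappa n^\beta-O(n^{2\beta-1})\qquad\text{whenever }N\geq n+C'n^\beta .
\]
For large $N$ take $n=\lfloor N-C'N^\beta\rfloor$. Then $n^\beta=N^\beta-O(N^{2\beta-1})$, and Theorem \ref{lower} follows.

\section{The upper bound and smooth vector fields}

\subsection{The upper bound.}
Our second result shows that Theorem \ref{lower} is sharp, even for the associative algebra.

\begin{theorem}\label{upper}
We have $\log b_n\leq\kappa n^\beta+O(n^{2\beta-1})$.
\end{theorem}

\begin{proof}
Put $s=2\nu$ and $\mathcal J=(\bigoplus_{j<s}L_j)^m$. Write $X=\eta+Y$ with $\eta\in\mathcal J$ and $Y\in(L_{\geq s})^m$. By \eqref{order}, the regularity of $X$ depends only on $\eta$. By Lemma \ref{regular}, the regular $\eta$ form a dense open subset of $\mathcal J$. So we can choose a set $\Sigma$ of at most $(n+1)^{\dim\mathcal J}$ regular points on which no nonzero polynomial of degree at most $n$ vanishes identically. For $P\in U_n$, $\eta\in\Sigma$ and a monomial $f\in\OO$ of degree at most $n$, define a function on $(L_{\geq s})^{m-1}$ by
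\[
P_{\eta,f}(Y_2,\dots,Y_m)=\bigl(P(\eta_1,\eta_2+Y_2,\dots,\eta_m+Y_m)f\bigr)(0).
\]

\medskip

{\bf Claim 1.} If all the functions $P_{\eta,f}$ vanish, then $P$ is an identity.

\medskip

{\bf Proof of Claim 1.} Fix $\eta\in\Sigma$, and let $\partial\neq0$ be the $L_{-d}$-component of $\eta_1$. Suppose that $Y_1\in L_{\geq j}$ with $j\geq s$. By Lemma \ref{cartan}(i) there is $Z\in L_{j+d}$ with $[\partial,Z]\equiv Y_1$ modulo $L_{\geq j+1}$. Conjugation by the automorphism $\exp Z$ of $\OO$ preserves $L$, acts trivially on $L/L_{\geq s}$, and sends $\eta_1+Y_1$ into $\eta_1+L_{\geq j+1}$. Repeating this step, we obtain in the limit an automorphism of $\OO$ which carries any given tuple $\eta+Y$ to one of the same form with $Y_1=0$.

The condition that $(P(X)f)(0)=0$ for all $f\in\OO$ is invariant under automorphisms of $\OO$. Since $P(X)$ has order at most $n$, it can be tested on monomials of degree at most $n$. Thus $(P(\eta+Y)f)(0)=0$ for all $\eta\in\Sigma$, all $Y$ and all $f$. This expression is a polynomial of degree at most $n$ in $\eta$, so it vanishes for all $\eta\in\mathcal J$. Now apply Lemma \ref{origin}(i).

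\medskip

{\bf Claim 2.} For fixed $\eta$ and $f$, the functions $P_{\eta,f}$, $P\in U_n$, span a space of dimension at most $\exp(\kappa n^\beta+O(n^{2\beta-1}))$, uniformly in $\eta$ and $f$.

\medskip

{\bf Proof of Claim 2.} We use the filtration defined by the regular tuple $\eta$. By \eqref{order}, $L_{\geq s}\subseteq W^{(\nu+1)}$. Choose a topological basis $(B_i)$ of $L_{\geq s}$ adapted to the subspaces $L_{\geq s}\cap W^{(j)}$, and let $j_i$ be the largest index with $B_i\in W^{(j_i)}$. Give the coordinate of $Y_a$ along $B_i$ the weight $j_i-\nu\geq1$.

Expand $P_{\eta,f}$ in these coordinates. By \eqref{shift}, a product of $B_{i_1},\dots,B_{i_e}$ and at most $n$ of the fields $\eta_a$, taken in any order, maps $\OO$ into $\OO^{(c)}$, where
\[
c=(j_{i_1}-\nu)+\dots+(j_{i_e}-\nu)-n .
\]
If $c>0$, the result vanishes at the origin. Hence $P_{\eta,f}$ is a polynomial of weight at most $n$. By Lemma \ref{dim}, the number of coordinates of weight at most $j$ does not exceed
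\[
(m-1)\dim L/L^{(j+\nu+1)}=Aj^k/k!+O(j^{k-1}).
\]
The claim follows from Lemma \ref{count}(i).

\medskip

There are at most $(n+1)^{\dim\mathcal J+k}$ pairs $(\eta,f)$, so the two claims prove the theorem.
\end{proof}

Since $a_n\leq b_n$, Theorems \ref{lower} and \ref{upper} together give the Main Theorem.

\subsection{Smooth vector fields.}
Let $\mathcal N$ be a smooth manifold of dimension $k$. According to the type of $L$, equip it with no structure, a volume form, a symplectic form or a contact structure. Let $\mathfrak X$ be the Fr\'echet space of smooth vector fields preserving this structure.

\begin{proposition}\label{smooth}
For every $X\in\mathfrak X^m$, the brackets of length at most $n$ in $X_1,\dots,X_m$ span a space of dimension at most $a_1+\dots+a_n$. For $X$ in a residual subset of $\mathfrak X^m$, equality holds for all $n$.
\end{proposition}

\begin{proof}
Near each point there are coordinates in which the structure is standard, so the Taylor series of elements of $\mathfrak X$ lie in the real form of $L$. The identities of $L$ are graded and defined over $\mathbb Q$. This gives the inequality.

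Let $w_1,\dots,w_l$ be real Lie polynomials forming a basis of $\F_{\leq n}$ modulo identities. By Lemma \ref{origin}(i), there are real tuples $X^1,\dots,X^l\in L^m$ and real forms $\lambda_i\in V^*$ such that $\det\bigl(\lambda_i(w_j(X^i)(0))\bigr)\neq0$. Choose $l$ distinct points of $\mathcal N$ with standard coordinates around them. Some tuple in $\mathfrak X^m$ has the same $n$-jet as $X^i$ at the $i$-th point, for every $i$. To construct it, apply cutoff functions to the coefficients (type $W$), to primitive $(k-2)$-forms (type $S$), or to the functions $f$ (types $H$ and $K$).

The same determinant, computed from the jets at these points, is thus a nonzero continuous polynomial function on $\mathfrak X^m$. The set where it does not vanish is open and dense, and on this set the fields $w_j(X)$ are linearly independent. It remains to intersect these sets over all $n$.
\end{proof}

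\end{document}
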